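\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}(f)}
\newcommand{\J}{\mathcal{J}(f)}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Omitted values and multiply connected Fatou components]
{OMITTED VALUES AND MULTIPLY CONNECTED FATOU COMPONENTS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a transcendental meromorphic function with an omitted value and
infinitely many pre-poles. Nayak and Zheng classified the multiply connected
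Fatou components of $f$ by their forward orbits. A short proof of this
classification is given. It treats all positions of the omitted values at once
and rests on the open mapping theorem, Harnack's inequality and the basic facts
of iteration theory. It also gives more: the Baker domain alternative of the
classification never occurs. Two subsidiary assertions in the original
statements are disproved by explicit examples, and corrected versions are
established.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\hC$ be transcendental and meromorphic. The Fatou set $\F$ is the
largest open set on which the iterates $f^n$ are all defined and form a normal
family, and $\J=\hC\setminus\F$ is the Julia set. If $V$ is a component of $\F$
and $n\ge0$, then $f^n(V)$ lies in a component $V_n$, and $V$ is said to
\emph{land on} $V_n$. The component $V$ is \emph{periodic} if $V_p=V$ for some
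$p\ge1$, and \emph{wandering} if the $V_n$ are pairwise distinct. A component of
$\J$ is \emph{buried} if it meets the boundary of no Fatou component. A point $z\in\C$
is a \emph{pre-pole} if $f^m(z)=\infty$ for some $m\ge1$.

Following \cite{NZ}, we write $O_f$ for the set of values omitted by $f$. We
write $M_o$ for the class of those $f$ for which $O_f\neq\emptyset$ and which
have either two or more poles, or a single pole lying outside $O_f$. Two standard
facts about $f\in M_o$ will be used; see \cite[Sections 2 and 4]{Berg}.
\begin{itemize}
\item[(F1)] The set $\J$ is perfect. At most two points have a finite backward
orbit, and $\infty$ is not one of them. If the backward orbit of a point of $\J$
is infinite, then it is dense in $\J$. In particular, pre-poles are dense in $\J$.
\item[(F2)] All limit functions of $\{f^n\}$ on a Fatou component are constant,
unless the component lands on a Siegel disk or a Herman ring.
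\end{itemize}

Baker \cite{B75,B84} proved that multiply connected Fatou components of
transcendental entire functions wander. Functions with finitely many poles were
studied by Rippon and Stallard \cite{RS}. For $f\in M_o$, Nayak and Zheng
\cite[Theorems 1--5]{NZ} proved that a multiply connected Fatou component either
wanders or lands on one of the following: a component containing $O_f$, a Herman
ring, or an infinitely connected Baker domain of period at least two. They also
determined which positions of $O_f$ allow which alternative. Their proof takes
these positions one at a time, and it calls on a theorem of Ng, Zheng and Choi
\cite{NZC} on buried components and on a result of Zheng \cite{Z} on limit
functions. The classification is applied in \cite{N}, and its Baker domain case is
considered again in \cite{CCN}. We know of no other proof.

In this article the classification is reduced to one dichotomy, which is proved
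without the results of \cite{NZC,Z}. The new step is that an omitted value which
forms a component of $\J$ by itself is always buried. This removes the Baker
domain case, together with everything that had to be proved about it.
Two subsidiary assertions of \cite[Theorems 1--5]{NZ} cannot be proved,
because they are false. We give counterexamples and correct both. All the
remaining assertions of those theorems are proved in full.

The idea of following the images of a curve until they surround a pole, and then
the omitted values, is taken from \cite{NZ}; see also \cite{RS}.
Lemma~\ref{fill} and the first two steps of Lemma~\ref{curves} are condensed
forms of arguments in \cite{NZ}. Playing a distortion estimate against the growth
of the maximum modulus, as in the proof of Theorem~\ref{buried}, goes back to
Baker \cite{B75}. The results are stated in Section~2. The classification is
proved in Section~3, and Section~4 deals with the two false assertions.

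The connectivity of a domain $D$ is denoted by $c(D)$, and the component of $\J$
containing $z$ by $\mathcal J_z$. For a continuum $K\subset\C$, let $\wt K$ be the
union of $K$ and the bounded components of $\C\setminus K$. It is a continuum
with $\partial\wt K\subset K$. We say that $K$ \emph{surrounds} the points and
subsets of $\wt K$. Finally, $\rho(K)=\min_K|z|$ and $\delta(K)=\max_K|z|$.

\section{Results}

The first theorem describes every multiply connected component that is not
carried into a component containing all the omitted values.

\begin{theorem}\label{main}
Let $f\in M_o$ and let $V$ be a multiply connected Fatou component with
$O_f\not\subset V_n$ for every $n\ge1$. Then all the $V_n$ are multiply
connected, and exactly one of the following holds.
\begin{enumerate}
\item $V$ lands on a Herman ring, and every Fatou component meeting $O_f$ is
bounded.
\item $V$ is wandering, $O_f=\{a\}$ is a buried component of $\J$, and $a$ is a
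limit function of $\{f^n\}$ on $V$. The forward orbit of $a$ is infinite unless
$a$ is a pre-pole, and singleton buried components are dense in $\J$.
\end{enumerate}
\end{theorem}

The absence of Baker domains from this list is explained by the next result.

\begin{theorem}\label{buried}
Let $f\in M_o$ and $a\in O_f\cap\J$. If $\mathcal J_a=\{a\}$, then
$\mathcal J_a$ is buried.
\end{theorem}

The individual cases of \cite{NZ} can now be read off. As there, a Fatou component
$V$ is called \emph{SCH} if it is simply connected, or if it lands on a Herman
ring and all the $V_n$ are multiply connected.

\begin{cor}\label{cases}
Let $f\in M_o$.
\begin{enumerate}
\item Suppose that $a\in O_f\cap\J$, and that $O_f\ne\{a\}$ or
$\mathcal J_a\ne\{a\}$. Then every Fatou component is SCH.
\item Suppose that $O_f$ meets two different Fatou components. Then every Fatou
component is SCH. If one of the two is unbounded, then every Fatou component is
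simply connected.
\item Suppose that $O_f$ lies in a Fatou component $U$. Let $V$ be a Fatou
component with $V_n\neq U$ for all $n\ge1$; if $U$ is not periodic, $V=U$ is
allowed. Then $V$ is SCH. If $U$ is unbounded or $V$ is wandering, then
$c(V_n)=1$ for all $n\ge0$.
\item Suppose that $O_f=\{a\}=\mathcal J_a$. Then $\mathcal J_a$ is buried, and
every multiply connected Fatou component that does not land on a Herman ring is
a wandering domain with limit function $a$. If such a domain exists, then
singleton buried components are dense in $\J$, and the forward orbit of $a$ is
infinite unless $a$ is a pre-pole.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{main} applies to every multiply connected component in (i), (ii) and
(iv), and to every multiply connected $V_k$ in (iii). Its second alternative
contradicts the hypotheses of (i)--(iii). Its first alternative is impossible if
an unbounded component meets $O_f$, or if the component in question wanders.
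This proves (i)--(iii). Part (iv) is the second alternative combined with
Theorem~\ref{buried}.
\end{proof}

\begin{remark}
Part (i) is Theorem~1 of \cite{NZ}. Part (ii) contains Theorem~2, and shows that
both configurations (c) and (d) listed there are impossible. Part (iii) contains
Theorem~3(i)--(iv). Theorem~4, the Baker domain case, assumes that
$O_f=\{a\}=\mathcal J_a$ is not buried. By Theorem~\ref{buried} no function
satisfies this hypothesis, so that theorem holds vacuously. Part (iv) is
Theorem~5, except for the words ``unless $a$ is a pre-pole''.
\end{remark}

One statement remains. Theorem~3(v) of \cite{NZ} asserts that if $O_f$ lies in a
periodic component $U$, then each $c(U_n)$ is $1$ or $\infty$. This is correct for
$U$ itself, and for all $n$ when there are two omitted values. The general
situation is as follows.

\begin{theorem}\label{periodic}
Let $f\in M_o$ and let $O_f$ lie in a periodic Fatou component $U$. Then either
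$c(U_n)=\infty$ for all $n$, or $O_f$ is a single point, $c(U)=1$ and
$c(U_n)\le2$ for all $n$.
\end{theorem}

Both of our departures from the statements of \cite{NZ} are necessary.

\begin{theorem}\label{examples}
\mbox{}
\begin{enumerate}
\item Let $r_1=1$, $r_{n+1}=2^{n!}r_n$ and
$g(z)=z\prod_{j\ge1}(1+z/r_j)$. Then $f=1/g$ belongs to $M_o$ and has a multiply
connected wandering domain, and $O_f=\{0\}$ is a buried component of $\J$.
The forward orbit of $0$ is the finite set $\{0,\infty\}$.
\item Let $L>0$ be sufficiently large, $a=\sqrt L\,e^{-L/2}$ and
$\lambda=L^2e^{-L}$. Then $f(z)=a+\lambda e^z/z^2$ belongs to $M_o$, and
$O_f=\{a\}$ lies in an attracting domain $U$ of period three with $c(U_2)=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The product in (i) is modelled on Baker's example \cite{B76}. Doubly connected
periodic components that are not Herman rings were first constructed, by
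approximation, by Huang, Wu and Zheng \cite{HWZ}. In their examples a strip is
wrapped around a doubly connected component, and the same mechanism is at work
in (ii). Example (ii) shows that such components occur in $M_o$. The statement to
the contrary in \cite{N} was deduced from \cite[Theorem~3(v)]{NZ}.
\end{remark}

\section{Proofs of Theorems~\ref{main} and~\ref{buried}}

Let $f\in M_o$. After conjugating by a translation, we assume in this section that
$0\in O_f$, and that $a=0$ in Theorem~\ref{buried}. Then $1/f$ is a
transcendental entire function. Put $\mu(r)=\max_{|z|\le r}|1/f(z)|$.

\begin{lem}\label{fill}
Let $K\subset\F$ be a continuum.
\begin{enumerate}
\item If $K$ surrounds no pole, then $f(K)$ surrounds $f(\wt K)$.
\item If $K$ surrounds a pole, then $f(K)$ surrounds $O_f$.
\item If $K$ surrounds $0$, then $\rho(f(K))\le1/\mu(\rho(K))$.
\end{enumerate}
\end{lem}

\begin{proof}
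Since $f$ is open, the compact set $f(\wt K)\subset\hC$ has its boundary in
$f(K)$. So the component of $\hC\setminus f(K)$ containing $\infty$ is disjoint
from $f(\wt K)$ in case (i). In case (ii) it is contained in $f(\wt K)$, and hence
contains no omitted value. In case (iii), $\wt K$ contains the disk
$|z|\le\rho(K)$, and we apply the maximum principle to $1/f$ on $\wt K$.
\end{proof}

We say that continua $K_j\subset\F$ \emph{shrink around} a point $w\in\J$ if
$K_j\to w$ and, for large $j$, $K_j$ surrounds $w$ (when $w\neq\infty$) or
surrounds $0$ (when $w=\infty$). Such a sequence has two properties.
\begin{itemize}
\item[(S1)] A connected set with more than one point, whose closure contains
$w$, meets $K_j$ for all large $j$.
\item[(S2)] If $w\ne\infty$, then the continua $f(K_j)$ shrink around $f(w)$.
\end{itemize}
The first holds because the component of $\hC\setminus K_j$ containing $w$ has
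spherical diameter tending to $0$. The second follows from Lemma~\ref{fill}(ii) if
$w$ is a pole, and from Lemma~\ref{fill}(i) if it is not.

\begin{lem}\label{curves}
Let $V$ be as in Theorem~\ref{main}. Let $\gamma\subset V$ be a Jordan curve
surrounding a point of $\J$, and put $\gamma_n=f^n(\gamma)$. Then all the $V_n$
are multiply connected, and either Theorem~\ref{main}(i) holds or both of the
following do.
\begin{itemize}
\item[(a)] $O_f=\{0\}\subset\J$, and along some infinite set $N\subset\mathbb N$
we have $f^n\to0$ locally uniformly on $V$ and the $\gamma_n$ shrink around $0$.
\item[(b)] The forward orbit of $0$ is infinite or contains $\infty$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that $\wt\gamma_n$ meets $\J$. If it contains no pole, then
$\wt\gamma_{n+1}$ meets $\J$ by Lemma~\ref{fill}(i). If it contains a pole, then
the connected set $\wt\gamma_{n+1}$ contains $O_f$, so it is not contained in
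$V_{n+1}$ and again meets $\J$. Thus every $\wt\gamma_n$ meets $\J$, and every
$V_n$ is multiply connected. As $\partial\wt\gamma_n\subset\F$, every
$\wt\gamma_n$ contains a pre-pole by (F1). By Lemma~\ref{fill}(i), infinitely many
$\gamma_n$ therefore surround a pole. By Lemma~\ref{fill}(ii), infinitely many
surround $O_f$.

If $V$ lands on a Herman ring, choose $n$ so that $V_n$ is a Herman ring and
$\gamma_n$ surrounds $O_f$. An iterate of $f$ maps $V_n$ onto itself, so
$V_n\cap O_f=\emptyset$. A Fatou component meeting $O_f$ thus avoids $\gamma_n$
and lies in $\wt\gamma_n$. This gives Theorem~\ref{main}(i). From now on we assume
that $V$ lands on no Herman ring. Siegel disks are simply connected, so all limit
functions on $V$ are constant by (F2).

\emph{Step 2.} Choose an infinite set $N$ along which $\gamma_n$ surrounds $O_f$
and $f^n$ converges on $V$ to a constant $w$. If $w=\infty$, then
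$\rho(\gamma_n)\to\infty$ and $\gamma_n$ surrounds a pole for large $n\in N$. By
Lemma~\ref{fill}, $\gamma_{n+1}$ then surrounds $O_f$ and
$\rho(\gamma_{n+1})\to0$. Replacing $N$ by a suitable subset of $N+1$, we may
therefore assume that $w$ is finite. Then $\wt\gamma_n\to w$ along $N$. These sets
contain $O_f$ and meet $\J$, so $O_f=\{w\}\subset\J$. This proves (a).

\emph{Step 3.} Suppose that the forward orbit $P$ of $0$, with $0$ included, is a
finite subset of $\C$. Choose $\varepsilon>0$ so that the closed
$\varepsilon$-neighborhood $Q$ of $P$ contains no pole. Then $f(Q)$ is bounded.
The spherical diameter of $\gamma_n$ tends to $0$, because all limit functions are
constant. So for large $n$, the inclusion $\gamma_n\subset Q$ implies
$\operatorname{diam}\gamma_{n+1}<\varepsilon$. Now let $n$ be large, and suppose
that $\gamma_n$ surrounds a point of $P$ and has diameter less than
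$\varepsilon$. Then $\wt\gamma_n\subset Q$, and by Lemma~\ref{fill}(i) the curve
$\gamma_{n+1}$ has the same two properties. Starting from a large $n\in N$, we
find that no later curve surrounds a pole. This contradicts Step~1 and proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{buried}]
Suppose that $0\in\partial U$ for a Fatou component $U$. Since $\{0\}$ is a
component of the compact set $\J$, there are Jordan curves $\sigma_j\subset\F$
shrinking around $0$ (Zoretti's theorem \cite[Chapter VI]{W}). By (S1), any Fatou
component with $0$ on its boundary contains $\sigma_j$ for all large $j$. Hence
$U$ is the only such component, and it is multiply connected. We may assume that
all the $\sigma_j$ lie in $U$ and surround $0$.

We first record what happens if $f^m(0)=\infty$ for some $m$. Then
$|f^m(z)|\ge\kappa/|z|$ near $0$ for some $\kappa>0$. If continua $K_j$ shrink
around $0$, then (S2) and Lemma~\ref{fill}(iii) give
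\begin{equation}\label{return}
\rho\bigl(f^{m+1}(K_j)\bigr)\le\frac1{\mu\bigl(\kappa/\delta(K_j)\bigr)}
\qquad\text{for large }j.
\end{equation}
Taking $K_j=\sigma_j$, we get $0\in\partial U_{m+1}$, and so $U_{m+1}=U$.

Next, $U$ lands on no Herman ring. For suppose that $U_k$ is one. If $0$ is a
pre-pole, then $U$ is periodic and we may take $k=0$. So in any case $f^k(0)$ is
defined and finite, and the continua $f^k(\sigma_j)\subset U_k$ shrink around it.
By (S1), $\{f^k(0)\}$ is one of the two components of $\hC\setminus U_k$. This is
impossible, as $\J$ is perfect.

Hence (a) and (b) of Lemma~\ref{curves} hold for $V=U$ and $\gamma=\sigma_1$.
By (S1), $\gamma_n$ meets $U$ for large $n\in N$, so $U_p=U$ for some $p\ge1$.
If $0$ were not a pre-pole, then letting $n\to\infty$ along $N$ in
$f^p(f^n(z))=f^n(f^p(z))$, $z\in U$, would give $f^p(0)=0$, contrary to (b).
Thus $f^m(0)=\infty$ for some $m$, and $U_{m+1}=U$.

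Take a domain $D$, relatively compact in $U$, that contains
$\gamma\cup\gamma_{m+1}$. Since $0$ is omitted, $u_n=-\log|f^n|$ is a positive
harmonic function on $D$ for large $n\in N$. Put $t_n=1/\delta(\gamma_n)$. By
\eqref{return} with $K_n=\gamma_n$ and by Harnack's inequality, there is a constant
$C$ such that
\[
\log\mu(\kappa t_n)\le\max_{\gamma_{m+1}}u_n\le C\min_{\gamma}u_n=C\log t_n
\]
for large $n\in N$. As $t_n\to\infty$ along $N$, Cauchy's estimates show that $1/f$
is a polynomial. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being multiply connected, $V$ contains a Jordan curve $\gamma$ that surrounds a
point of $\J$. The two alternatives exclude each other, so by Lemma~\ref{curves}
it suffices to deduce (ii) from (a) and (b). By (a) and (S1) we have
$\mathcal J_0=\{0\}$, and this component is buried by Theorem~\ref{buried}.
Consequently no Fatou component contains infinitely many of the $\gamma_n$ with
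$n\in N$. Hence $V$ is wandering.

Only the density statement remains. By (b) and (F1), some point $w=f^k(0)$ has a
backward orbit that is dense in $\J$. By (S2), the curves $\gamma_{n+k}$, $n\in N$,
shrink around $w$, and they lie in pairwise distinct Fatou components. So (S1)
shows that $\{w\}$ is a buried component of $\J$. Let $f^l(z)=w$. Near $z$, the
map $f^l$ is meromorphic and non-constant. If $\mathcal J_z\ne\{z\}$, it would
send a small non-degenerate subcontinuum of $\mathcal J_z$ through $z$ to a
non-degenerate subcontinuum of $\mathcal J_w$. If $z\in\partial W$ for a Fatou
component $W$, we would have $w\in\partial W_l$. Neither is possible, so $\{z\}$ is
a buried component as well.
\end{proof}

\section{Proofs of Theorems~\ref{periodic} and~\ref{examples}}

The following theorem of Bolsch \cite{Bo} is needed only in this section.

\begin{theoremA}
Let $f$ be transcendental and meromorphic, let $H\subset\C$ be a domain, and let
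$G$ be a component of $f^{-1}(H)$. Then one of the following holds.
\begin{enumerate}
\item $f:G\to H$ is proper of finite degree $d$, and $c(G)-2\ge d\,(c(H)-2)$.
\item All but at most two points of $H$ have infinitely many pre-images in $G$,
and $c(G)=\infty$ if $c(H)\ge3$.
\end{enumerate}
\end{theoremA}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Let $p$ be the period of $U$. Each $U_j$ is a component of $f^{-1}(U_{j+1})$, so
Theorem~A gives
\begin{equation}\label{back}
c(U_j)\ge c(U_{j+1})\qquad\text{whenever }c(U_{j+1})\ge3.
\end{equation}
The map $f:U_{p-1}\to U$ is not onto, so it falls under case (ii). Hence so does
$f:U_{p-1}\to U\setminus O_f$. If $c(U\setminus O_f)\ge3$, it follows that
$c(U_{p-1})=\infty$, and \eqref{back} carries this around the cycle. Otherwise
$c(U)=1$ and $O_f$ is a single point. Then \eqref{back} shows that no $U_n$ has
connectivity $3$ or more.
\end{proof}

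\begin{proof}[Proof of Theorem~\ref{examples}]
(i) The function $f$ omits $0$ and has infinitely many poles, one of which is $0$.
Put $q_n(r)=r^{n+1}/(r_1\cdots r_n)$. We have $q_1(r_1)=r_2/2$ and
\[
q_{n+1}(r_{n+1})=q_n(r_{n+1})=2^{(n+1)!}q_n(r_n).
\]
By induction, $q_n(r_n)=r_{n+1}/2$ and $q_n(r_{n+1})=r_{n+2}/2$.
Let $2r_n\le|z|\le r_{n+1}/2$. Since $r_{j+1}\ge2r_j$, the quotient
\[
\frac{|g(z)|}{q_n(|z|)}=\prod_{j\le n}\Bigl|1+\frac{r_j}z\Bigr|\,
\prod_{j>n}\Bigl|1+\frac z{r_j}\Bigr|
\]
lies between $1/C$ and $C$, where $C=\prod_{k\ge1}(1-2^{-k})^{-2}$. For large $n$
it follows that
\[
4r_{n+1}<2^nr_{n+1}/C\le|g(z)|\le C\,2^{-n-2}r_{n+2}<r_{n+2}/4.
\]
Let $A_n=\{z:4r_n<1/|z|<r_{n+1}/4\}$. As $zf(z)\to1$ for $z\to0$, we have
$2r_n\le|f|\le r_{n+1}/2$ on $A_n$ for large $n$, and therefore
$f^2(A_n)\subset A_{n+1}$. So $f^{2k}\to0$ and $f^{2k+1}\to\infty$ uniformly on
such an $A_n$, and $A_n$ lies in a Fatou component $V$. This component is multiply
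connected, because $A_n$ separates the pole $0$ from $\infty$. It lands on no
Herman ring, because its orbits are unbounded. Since $0\in O_f\cap\J$,
Theorem~\ref{main} applies, and its second alternative gives the assertion.

(ii) The function $f$ omits $a$, and its only pole is $0$. By Picard's theorem it
takes every other value, so $f\in M_o$ and $O_f=\{a\}$. Let
$D=\{z:|z-a|<3\lambda\}$. We have $\lambda/a^2=L$, while $La$ and $L\lambda/a$
tend to $0$ as $L\to\infty$. Hence, uniformly on $\overline D$,
\[
f(z)=a+Le^z(a/z)^2=L+o(1),\qquad f^2(z)=1+o(1).
\]
The open set $E=\{z:|e^z/z^2|<3\}$ does not depend on $L$ and is mapped into $D$.
It contains the connected set $S=\{|z|=1\}\cup(-\infty,-1]$. For large $L$ we
therefore have $f^3(\overline D)\subset D$. So $D$ lies in the basin of an
attracting cycle whose points are close to $0$, $L$ and $1$. Let $U$ be the Fatou
component containing $D$. Then $U$, $U_1$ and $U_2$ are distinct. Moreover
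$S\subset U_2$, since $S$ and $f^2(D)$ lie in the same component of $E$.
It follows that $U$ lies in the unit disk $\mathbb D$, that $U_1$ avoids
$\mathbb D\cup S$, and that $U_2$ is multiply connected. By
Theorem~\ref{periodic}, it now suffices to show that $c(U)=1$.

Let $K\subset U$ be a continuum and put $K_j=f^j(K)$. The set $\mathbb D\cup S$ is
connected, unbounded and disjoint from $K_1$, so $K_1$ surrounds neither $0$ nor
$a$. Parts (i) and (ii) of Lemma~\ref{fill} do not depend on the normalization
$0\in O_f$. They show that $K$ does not surround the pole and that
$f(\wt K)\subset\wt K_1$. The segment $[0,a]$ avoids $U_2$, because $f>L$ on
$(0,a]$ while $f(U_2)\subset\mathbb D$. The set $f(\wt K_1)$ has its boundary in
$K_2\subset U_2$ and does not contain $a$. It therefore misses the whole segment,
and in particular the pole. Thus $f^3$ is holomorphic near $\wt K$, and
$f^3(\wt K)\subset\wt K_3$ as in Lemma~\ref{fill}(i). Since $K_3\subset U$, the
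argument can be repeated, and $\wt K$ contains no pre-pole. By (F1) we get
$\wt K\subset U$. Hence $c(U)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B75}
I.~N. Baker, `The domains of normality of an entire function',
\emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1 (1975) 277--283.

\bibitem{B76}
I.~N. Baker, `An entire function which has wandering domains',
\emph{J. Austral. Math. Soc. Ser. A} 22 (1976) 173--176.

\bibitem{B84}
I.~N. Baker, `Wandering domains in the iteration of entire functions',
\emph{Proc. London Math. Soc.} 49 (1984) 563--576.

\bibitem{Berg}
W.~Bergweiler, `Iteration of meromorphic functions',
\emph{Bull. Amer. Math. Soc.} 29 (1993) 151--188.

\bibitem{Bo}
A.~Bolsch, `Periodic Fatou components of meromorphic functions',
\emph{Bull. London Math. Soc.} 31 (1999) 543--555.

\bibitem{CCN}
T.~K. Chakra, G.~Chakraborty and T.~Nayak, `Baker omitted value',
arXiv:1505.06291.

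\bibitem{HWZ}
J.~Huang, C.~Wu and J.~H. Zheng, `Connectivity of Fatou components of meromorphic
functions', arXiv:2211.14258.

\bibitem{N}
T.~Nayak, `Herman rings of meromorphic maps with an omitted value',
\emph{Proc. Amer. Math. Soc.} 144 (2016) 587--597.

\bibitem{NZ}
T.~Nayak and J.~H. Zheng, `Omitted values and dynamics of meromorphic functions',
\emph{J. London Math. Soc.} 83 (2011) 121--136; arXiv:1211.1816.
(Theorems 1--5 are the first five theorems of Section~2.)

\bibitem{NZC}
T.~W. Ng, J.~H. Zheng and Y.~Y. Choi, `Residual Julia sets of meromorphic
functions', \emph{Math. Proc. Cambridge Philos. Soc.} 141 (2006) 113--126.

\bibitem{RS}
P.~J. Rippon and G.~M. Stallard, `On multiply connected wandering domains of
meromorphic functions', \emph{J. London Math. Soc.} 77 (2008) 405--423.

\bibitem{W}
G.~T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28
(American Mathematical Society, 1942).

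\bibitem{Z}
J.~H. Zheng, `Singularities and limit functions in iteration of meromorphic
functions', \emph{J. London Math. Soc.} 67 (2003) 195--207.

\end{thebibliography}
\end{document}
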